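\documentclass[aps,prd,twocolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\aE}{\alpha_{\rm EdGB}}

\begin{document}

\title{Constraints on Einstein-dilaton-Gauss-Bonnet gravity from the stability of the hot early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The merger GW230529 limits the coupling of Einstein-dilaton-Gauss-Bonnet (EdGB) gravity to $\sqrt{\aE}\lesssim0.26$ km. We show that a stable hot Big Bang requires a much smaller value. For the linear coupling, which is the term that inspiral tests measure, we prove that cosmological gravitational waves have a gradient instability whenever the energy density $\varepsilon$ and pressure $P$ of matter satisfy $\aE^2\varepsilon P>1/(15552\pi^3)$. This holds to all orders in the coupling and for any initial data of the scalar field. If the Universe once reached $0.4$ GeV, then $\sqrt{\aE}<0.21$ km. If it reached the electroweak temperature of $130$ GeV, then $\sqrt{\aE}<1.4$ mm, five orders of magnitude below the GW230529 limit. A second inequality covers early matter domination with any reheating temperature. For the exponential coupling of string theory, radiation domination at $130$ GeV gives $\sqrt{\aE}<1.1$ cm today. These are consistency bounds. Unlike the merger limit, they assume that the EdGB field equations apply at an epoch before nucleosynthesis.
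\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The LIGO-Virgo-KAGRA network has now reported more than 300 compact binary mergers. Among them, GW230529 \cite{GW230529} is especially sensitive to scalar dipole radiation, because its source probably consisted of a neutron star (NS) and a very light black hole (BH). Gao \textit{et al.}\ \cite{Gao} used it to bound the coupling of Einstein-dilaton-Gauss-Bonnet (EdGB) gravity by $\sqrt{\aE}\lesssim0.260$ km at 90\% credibility, and S\"anger \textit{et al.}\ \cite{Sanger} independently obtained $0.28$ km. Gravitational wave (GW) tests with the later catalogs GWTC-4.0 and GWTC-5.0 have not improved on this event \cite{GWTC4,GWTC5,Swain}.

In EdGB gravity a massless scalar multiplies the Gauss-Bonnet invariant, and BHs acquire a scalar charge as a result \cite{Kanti,Yagi12}. Table~\ref{tab:old} lists limits on the coupling from compact objects. They improve slowly, since the dephasing of an inspiral is proportional to the fourth power of $\sqrt{\aE}$. A large gain calls for a system with higher curvature than a stellar BH, and the early Universe is the natural candidate.

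\begin{table}[b]
\caption{Earlier upper limits on $\sqrt{\aE}$. Entries marked with an asterisk assume that GW190814 was a binary BH.}\label{tab:old}
\begin{ruledtabular}
\begin{tabular}{lc}
Source & Limit [km]\\ \hline
Low-mass X-ray binary \cite{YagiLMXB} & 1.9\\
NS structure \cite{Saffer} & 1.29\\
GWTC-4.0 binary BHs \cite{Swain} & 0.98--1.15\\
GW190814$^*$ \cite{Wang} & 0.27\\
GWTC-3 events combined$^*$ \cite{Wang} & 0.25\\
GW230529 \cite{Sanger} & 0.28\\
GW230529 \cite{Gao} & 0.260\\
\end{tabular}
\end{ruledtabular}
\end{table}

Tensor modes are known to be unstable on particular Gauss-Bonnet cosmologies \cite{Kawai,Sberna}. The general stability conditions are also known \cite{KYY,Tsujikawa}, and Tsujikawa \cite{Tsujikawa} noted that they hold when the coupling is subdominant and can fail otherwise. In scalarization models, a different, tachyonic instability restricts inflation and the reheating temperature \cite{Anson,Shrouded}. Biswas \textit{et al.}\ \cite{Biswas} followed dilatonic backgrounds with kilometer-scale couplings up to $10^{16}$ GeV. On one branch they limited the reheating temperature to $10^8$--$10^9$ GeV from the GWs emitted by the plasma. The closest analog of our result concerns stars, for which Pani \textit{et al.}\ \cite{Pani} found a maximum central density that depends on the coupling.

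Here we derive explicit upper bounds on $\aE$ from the cosmological stability conditions. Dimensional analysis suggests their scale but does not establish them. The scalar velocity is a free initial datum, the expansion rate can be far from that of general relativity, and a dilatonic coupling changes between the early epoch and today. We control these effects analytically. Section~\ref{sec-met} states the assumptions and reduces the field equations to algebraic identities. Section~\ref{sec-res} proves and evaluates the bounds, and Sec.~\ref{sec-con} concludes. We set $G=c=1$ and quote temperatures in energy units.

\section{Method}\label{sec-met}

We use the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\frac12(\nabla\vartheta)^2+\aE F(\vartheta)\,\mathcal G\right]+I_m ,
\label{eq:action}
\end{equation}
where $\mathcal G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and matter is minimally coupled. The slope of $F$ equals one at the present cosmological value of $\vartheta$, and the sign of $\vartheta$ is chosen so that $\aE>0$. This is the normalization of the dipole phase \cite{Yagi12} used in Ref.~\cite{Gao}. That phase depends on $F$ only through its slope, so we first treat the linear coupling $F=\vartheta$ and then include the exponential one.

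Let $\varepsilon>0$ and $P$ be the total energy density and pressure of everything other than $\vartheta$. We define
\begin{align}
\phi&=\sqrt{8\pi}\,\vartheta, & f(\phi)&=8\pi\aE F, & \lambda&=f'(\phi),\nonumber\\
\rho&=8\pi\varepsilon, & p&=8\pi P, & K&=\dot\phi^2/2 .
\end{align}
The present value of $\lambda$ is
\begin{equation}
\lambda_0=\sqrt{8\pi}\,\aE .
\label{eq:lambda0}
\end{equation}
The linear coupling has $f''=0$, and the string dilaton \cite{Kanti} has $f''=\sqrt2f'$.

Consider a spatially flat, expanding Friedmann universe with scale factor $a$, Hubble rate $H$ and deceleration parameter $q=-1-\dot H/H^2$. We take its equations from Sec.~II of Ref.~\cite{Tsujikawa}, setting $M_{\rm Pl}=\eta=1$ and $V=0$ there. The background obeys
\begin{align}
3QH^2&=\rho+K,\label{eq:fr1}\\
2Q\dot H&=-2K-QH^2(c_t^2-1)-\rho-p,\label{eq:fr2}\\
\ddot\phi+3H\dot\phi&=-24\lambda H^4q,\label{eq:kg}\\
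\dot\rho&=-3H(\rho+p),\label{eq:cont}
\end{align}
with
\begin{equation}
Q=1+8\lambda H\dot\phi,\qquad
c_t^2=\frac{1+8\lambda\ddot\phi+16f''K}{Q}.
\label{eq:Q}
\end{equation}
A tensor mode of comoving wavenumber $k$ satisfies
\begin{equation}
\ddot h+\left(3H+\frac{\dot Q}{Q}\right)\dot h+c_t^2\frac{k^2}{a^2}h=0 .
\label{eq:h}
\end{equation}
In the presence of a perfect fluid, short-wavelength perturbations of the scalar have the squared speed
\begin{equation}
c_s^2=\frac{Q-32(c_t^2+4q)\lambda^2H^4}{Q+96\lambda^2H^4}.
\label{eq:cs}
\end{equation}
These expressions are exact in the coupling. Equation~(\ref{eq:fr1}) gives $Q>0$, so there are no ghosts. If $c_t^2$ or $c_s^2$ is negative, perturbations grow at a rate proportional to $k$ and the linear initial value problem is ill posed.

Our bounds rest on two assumptions.
\begin{enumerate}
\item[(i)] At some time $t_*$ before nucleosynthesis the Universe was in a specified dense state, for example a plasma of temperature $T_*$.
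\item[(ii)] From $t_*$ onward, Eq.~(\ref{eq:action}) describes the background and its subhorizon perturbations, and the background is stable: $c_t^2\ge0$ and $c_s^2\ge0$.
\end{enumerate}
We discuss their status at the end of Sec.~\ref{sec-res}.

To use (ii) without solving for $\phi(t)$, we eliminate $\dot H$ and $\ddot\phi$. Introduce
\begin{equation}
\Omega=\frac{K}{\rho+K},\quad W=\frac{p+K}{\rho+K},\quad z=\frac{96\lambda^2H^4}{Q}>0 .
\end{equation}
Dividing Eq.~(\ref{eq:fr2}) by $QH^2$ and using Eq.~(\ref{eq:fr1}) gives
\begin{equation}
2q=c_t^2+3W .
\label{eq:q}
\end{equation}
Equation~(\ref{eq:kg}) can be written as $8\lambda\ddot\phi=-3(Q-1)-2Qzq$. Substituting this and Eq.~(\ref{eq:q}) into Eqs.~(\ref{eq:Q}) and (\ref{eq:cs}), we obtain
\begin{align}
(1+z)\,c_t^2&=\frac{4+16f''K}{Q}-3(1+zW),\label{eq:T}\\
(1+z)\,c_s^2&=1-z\,(c_t^2+2W).\label{eq:S}
\end{align}
Finally, Eq.~(\ref{eq:fr1}) and the relation $(Q-1)^2=128\lambda^2H^2K$ give
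\begin{align}
\lambda^2(\rho+K)(p+K)&=\tfrac{3}{32}\,Q^3zW,\label{eq:rp}\\
(1-1/Q)^2&=4z\Omega .\label{eq:d}
\end{align}
Equations~(\ref{eq:q})--(\ref{eq:d}) hold at each instant on every solution.

\section{Results}\label{sec-res}

\textit{Linear coupling with positive pressure.} Let $f''=0$, so that $\lambda=\lambda_0$ at all times. At any instant with $p>0$ define
\begin{equation}
S=\frac{243}{8}\lambda^2(\rho+K)(p+K)=\frac{729}{256}\,Q^3zW ,
\end{equation}
where the second form follows from Eq.~(\ref{eq:rp}). The inequality of arithmetic and geometric means gives
\begin{equation}
1+zW=\frac12+\frac12+zW\ge3\left(\frac{zW}{4}\right)^{1/3}=\frac{4S^{1/3}}{3Q}.
\end{equation}
Thus $4/Q\le3(1+zW)S^{-1/3}$, and Eq.~(\ref{eq:T}) yields
\begin{equation}
c_t^2\le-\frac{3(1+zW)}{1+z}\left(1-S^{-1/3}\right).
\label{eq:ct}
\end{equation}
Tensor stability therefore requires $S\le1$. Since $K\ge0$, it requires $\lambda^2\rho p\le8/243$. In the original variables this is our main result,
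\begin{equation}
\boxed{\ \sqrt{\aE}\le\left(15552\,\pi^3\,\varepsilon P\right)^{-1/4}.\ }
\label{eq:main}
\end{equation}
The proof uses only $c_t^2\ge0$ at one instant and places no restriction on $\dot\phi$.

The constant is nearly the best that a single instant can give. The data $Q=8/9$, $zW=1/2$ and $K=p/127$ satisfy Eq.~(\ref{eq:d}) and have $c_t^2=c_s^2=0$ and $S=1$. For $p=\rho/3$ they saturate Eq.~(\ref{eq:main}) to within $0.3\%$. We also note that high curvature alone does not cause the instability. For $p=-\rho$ there is a de Sitter solution with $\dot\phi=8\lambda H^3$, $q=-1$ and $c_t^2=1/Q<1$. Both of its squared speeds are positive for every value of $\lambda H^2$.

A violation of Eq.~(\ref{eq:main}) has severe consequences. For $0<p\le\rho$ we have $(1+zW)/(1+z)\ge W\ge p/\rho$. Let $T_c$ be the temperature at which Eq.~(\ref{eq:main}) is saturated. For radiation with $p=\rho/3\propto T^4$, Eq.~(\ref{eq:ct}) then gives
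\begin{equation}
c_t^2\le-1+(T_c/T)^{8/3}\qquad\text{for all }T>T_c .
\end{equation}
The instability persists throughout that era, and $c_t^2<-0.84$ for $T\ge2T_c$. As a rough illustration, a mode of Eq.~(\ref{eq:h}) with $k/a=100H$ then grows by some ninety $e$-folds per Hubble time. Near $T=1$ GeV this is enough to raise vacuum fluctuations to order unity.

To evaluate the bound for a plasma, write $\varepsilon=\pi^2g_\varepsilon T^4/30$ and $P=\pi^2g_PT^4/90$, and let $\bar g=\sqrt{g_\varepsilon g_P}$. An energy density of $1\,{\rm GeV}^4$ corresponds to $\varepsilon^{-1/2}=2.409$ km in geometric units. Equation~(\ref{eq:main}) becomes
\begin{equation}
\sqrt{\aE}<\frac{0.21\ {\rm km}}{\sqrt{\bar g}}\left(\frac{1\,{\rm GeV}}{T_*}\right)^2 .
\label{eq:mainT}
\end{equation}
Table~\ref{tab:new} evaluates it with values of $\bar g$ rounded down from the Standard Model equation of state \cite{Borsanyi,Saikawa}. Additional particle species would tighten the limits. At $T_*=0.4$ GeV the bound is already below every entry of Table~\ref{tab:old}. Baryogenesis through thermal electroweak sphalerons needs a temperature of about $130$ GeV or more \cite{DOnofrio}, which gives $\sqrt{\aE}<1.4$ mm. The last row corresponds to thermal leptogenesis with hierarchical neutrinos \cite{Davidson}.

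\begin{table}[t]
\caption{Upper limits on the present value of $\sqrt{\aE}$ under assumptions (i) and (ii). The last column also assumes the conditions stated before Eq.~(\ref{eq:start}).}\label{tab:new}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T_*$ [GeV] & $\bar g$ used & Linear, Eq.~(\ref{eq:mainT}) & Dilatonic, Eq.~(\ref{eq:dilT})\\ \hline
0.4 & 40 & 0.21 km & 1.7 km\\
1 & 60 & 28 m & 0.22 km\\
10 & 75 & 0.25 m & 2.0 m\\
130 & 90 & 1.4 mm & 1.1 cm\\
$10^9$ & 90 & $2.3\times10^{-17}$ m & $1.8\times10^{-16}$ m\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{eq:main}) does not require thermal equilibrium. A canonical inflaton has $P=\varepsilon$ each time it oscillates through the zero of its potential. One such passage at $\varepsilon=E^4$ gives $\sqrt{\aE}<92\ {\rm m}\,(1\,{\rm GeV}/E)^2$, which improves on Table~\ref{tab:old} for $E>0.61$ GeV.

\textit{Linear coupling with early matter domination.} Equation~(\ref{eq:main}) says nothing when $P=0$, so a long dust-dominated era followed by late reheating might seem to escape it. A conserved charge gives a bound in that case too. Assume only that $p\ge0$ and $c_t^2\ge0$ from $t_*$ until nucleosynthesis. We will show that
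\begin{equation}
\lambda\rho_*<185 .
\label{eq:dust}
\end{equation}

First, $p\ge0$ implies $W\ge\Omega$, so $zW\ge(1-1/Q)^2/4$ by Eq.~(\ref{eq:d}). Equation~(\ref{eq:T}) with $c_t^2\ge0$ then gives $15Q^2-22Q+3\le0$. Hence
\begin{equation}
3/20<Q<4/3
\label{eq:Qrange}
\end{equation}
throughout the interval.

Second, for constant $\lambda$, Eq.~(\ref{eq:kg}) states that the shift charge $J=a^3(8\lambda H^3-\dot\phi)$ is conserved. Put $y=\lambda H^2$, so that $\dot\phi=H(Q-1)/(8y)$. Equation~(\ref{eq:fr1}) reads
\begin{equation}
\lambda\rho=yD,\qquad D=3Q-\frac{(Q-1)^2}{128y^2},
\end{equation}
and $0<D<4$ because $\rho>0$ and $Q<4/3$. Now consider
\begin{equation}
\mathcal R=\frac{J}{\sqrt\lambda\,a^3\rho}=\frac{64y^2+1-Q}{8y^{3/2}D}.
\end{equation}
By Eq.~(\ref{eq:cont}), $a^3\rho$ does not increase. If $\mathcal R$ is positive, it therefore cannot decrease.

If $y_*\le1$, then $\lambda\rho_*<4$ and Eq.~(\ref{eq:dust}) holds. If $y_*>1$, then
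\begin{equation}
\mathcal R_*=\frac{8\sqrt{\lambda\rho_*}}{D_*^{3/2}}\left(1-\frac{Q_*-1}{64y_*^2}\right)>\frac{191}{192}\sqrt{\lambda\rho_*}.
\label{eq:R1}
\end{equation}
Any entry of Table~\ref{tab:old} implies $y<10^{-9}$ at nucleosynthesis, so $y$ passes through $1/4$ after $t_*$. At that time
\begin{equation}
\mathcal R=\frac{5-Q}{3Q-(Q-1)^2/8}<13.5 ,
\label{eq:R2}
\end{equation}
since the fraction decreases with $Q$ on the range (\ref{eq:Qrange}) and equals $13.48$ at $Q=3/20$. Monotonicity of $\mathcal R$ and Eqs.~(\ref{eq:R1}) and (\ref{eq:R2}) give $\lambda\rho_*<(13.5\times192/191)^2<185$, as claimed.

With $\varepsilon_*=E_*^4$, Eq.~(\ref{eq:dust}) becomes
\begin{equation}
\sqrt{\aE}<2.92\ {\rm km}\left(\frac{1\,{\rm GeV}}{E_*}\right)^2 .
\label{eq:dustE}
\end{equation}
This improves on Table~\ref{tab:old} whenever the era of nonnegative pressure began at $E_*\ge3.5$ GeV, even if the reheating temperature was only a few MeV.

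\textit{Dilatonic coupling.} We now take any coupling with
\begin{equation}
f'>0,\qquad 0\le f''\le\sqrt2\,f' ,
\label{eq:class}
\end{equation}
which includes the string dilaton. The slope $\lambda$ now evolves, so we must bound both its early value and its later growth. We assume $0\le p\le\rho/3$ for $t\ge t_*$, as for ordinary radiation and matter.\footnote{We omit dark energy. The recent acceleration shifts $\phi$ by an amount of order $\lambda_0H_0^2<10^{-44}$, which does not affect the quoted constants.} We also assume $p_*>0$ and $K_*\le p_*/3$. For radiation, this means that the scalar carries at most a tenth of $\rho+K$ at $t_*$.

We begin at $t_*$. Equation~(\ref{eq:S}) with $c_t^2\ge0$ and $c_s^2\ge0$ gives $zW\le1/2$. By Eq.~(\ref{eq:d}),
\begin{equation}
\left(1-\frac1{Q_*}\right)^2\le\frac{2\Omega_*}{W_*}=\frac{2K_*}{p_*+K_*}\le\frac12 ,
\label{eq:start}
\end{equation}
so $Q_*\le2+\sqrt2$. Equation~(\ref{eq:rp}) then gives
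\begin{equation}
\lambda_*\sqrt{\rho_*p_*}\le\sqrt{3Q_*^3/64}<1.366 .
\label{eq:early}
\end{equation}

Next we follow $\lambda$ forward in time. Equation~(\ref{eq:q}) gives $q\ge0$, so $a^3\dot\phi$ does not increase, by Eq.~(\ref{eq:kg}). Once $\dot\phi\le0$ it remains so, and $\lambda$ cannot then grow because $f''\ge0$. It is therefore enough to consider an initial interval on which $\dot\phi>0$.

Let $n=\ln(a/a_*)$. On this interval $d\ln K/dn\le-6$, while $-4\le d\ln\rho/dn\le-3$. Since $K_*\le\rho_*/9$, we obtain
\begin{equation}
\Omega\le\frac{u^2}{1+u^2}\le\frac1{10},\qquad u=\frac{e^{-n}}{3}.
\label{eq:Om}
\end{equation}
Equation~(\ref{eq:fr1}) gives $\dot\phi/H=\sqrt{6Q\Omega}$, so Eq.~(\ref{eq:class}) implies
\begin{equation}
\frac{d\ln\lambda}{dn}\le\sqrt{12Q\Omega}.
\label{eq:dl}
\end{equation}
To control $Q$, note that $Q>1$ on the interval and that $Q(Q-1)^2=\frac{128}{3}\lambda^2K(\rho+K)$. Consequently
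\begin{equation}
\frac{d}{dn}\ln\left[Q(Q-1)^2\right]\le2\sqrt{12Q\Omega}-6-3 .
\end{equation}
For $\Omega\le1/10$ the right side is negative whenever $Q<16$. The function $Q(Q-1)^2$ increases for $Q>1$, and $Q_*<16$. Hence $Q$ decreases and never exceeds $2+\sqrt2$. Integrating Eq.~(\ref{eq:dl}) with Eq.~(\ref{eq:Om}) now gives
\begin{equation}
\ln\frac{\lambda_0}{\lambda_*}\le\sqrt{12(2+\sqrt2)}\int_0^{1/3}\!\frac{du}{\sqrt{1+u^2}}<2.1 .
\end{equation}
Together with Eq.~(\ref{eq:early}), this proves $\lambda_0\sqrt{\rho_*p_*}<11.2$. For a plasma,
\begin{equation}
\sqrt{\aE}<\frac{1.65\ {\rm km}}{\sqrt{\bar g}}\left(\frac{1\,{\rm GeV}}{T_*}\right)^2 .
\label{eq:dilT}
\end{equation}
This bounds the present coupling, which is the one measured in mergers. It improves on Table~\ref{tab:old} for $T_*\ge1$ GeV. If $\dot\phi_*\le0$, then $Q_*\le1$ directly and the condition on $K_*$ can be dropped. We have not covered a dilaton that exceeds this share of the energy and keeps rolling toward stronger coupling until $T<1$ GeV.

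\textit{Scope of the bounds.} Assumption (i) holds in the usual accounts of inflation and baryogenesis, but it has not been observed directly. Nucleosynthesis establishes only a temperature of a few MeV \cite{deSalas}, at which Eq.~(\ref{eq:mainT}) is far weaker than the merger limit. Inflation that ends below the GeV scale would also evade the improvement.

Assumption (ii) takes the field equations at face value, as do bounds from the existence of static stars \cite{Pani}. It fails if EdGB gravity is an effective theory that is replaced by other physics at lengths of order $\sqrt{\aE}$, a possibility supported by causality arguments \cite{Serra}. In that case our inequalities give a density above which the replacement is required, and they do not limit $\aE$. The GW230529 limit needs neither assumption and remains the relevant one if either is dropped.

\section{Conclusions}\label{sec-con}

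We have bounded the EdGB coupling by requiring a stable early Universe. For the linear coupling, tensor stability implies $\aE^2\varepsilon P\le1/(15552\pi^3)$ for all scalar initial data. This is stronger than the GW230529 limit of $0.260$ km if the temperature ever reached $0.4$ GeV, and it gives $\sqrt{\aE}<1.4$ mm at $130$ GeV. Early matter domination does not remove the improvement, provided it began at an energy scale above $3.5$ GeV. For the string dilaton, radiation domination at $130$ GeV gives $\sqrt{\aE}<1.1$ cm after the evolution of the coupling is included.

These results are conditional on assumptions (i) and (ii). We have not reanalyzed the strain data of GW230529, and the limit on its electric charge in Ref.~\cite{Gao} is unchanged. The results also bear on future searches. A detection of the linear coupling at $\sqrt{\aE}\ge0.1$ km would imply either that the Universe never contained a dominant plasma hotter than $0.6$ GeV, or that gravity at that temperature involves physics beyond Eq.~(\ref{eq:action}).

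\begin{thebibliography}{99}
\bibitem{GW230529} A.~G. Abac \textit{et al.} (LIGO Scientific, Virgo and KAGRA Collaborations), Astrophys. J. Lett. \textbf{970}, L34 (2024).
\bibitem{Gao} B. Gao, S.-P. Tang, H.-T. Wang, J. Yan, and Y.-Z. Fan, Phys. Rev. D \textbf{110}, 044022 (2024), arXiv:2405.13279.
\bibitem{Sanger} E.~M. S\"anger \textit{et al.}, arXiv:2406.03568.
\bibitem{GWTC4} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19020.
\bibitem{GWTC5} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2607.19293.
\bibitem{Swain} S. Swain and G. Pratten, arXiv:2612.13577.
\bibitem{Kanti} P. Kanti, N.~E. Mavromatos, J. Rizos, K. Tamvakis, and E. Winstanley, Phys. Rev. D \textbf{54}, 5049 (1996).
\bibitem{Yagi12} K. Yagi, L.~C. Stein, N. Yunes, and T. Tanaka, Phys. Rev. D \textbf{85}, 064022 (2012).
\bibitem{YagiLMXB} K. Yagi, Phys. Rev. D \textbf{86}, 081504 (2012).
\bibitem{Saffer} A. Saffer and K. Yagi, Phys. Rev. D \textbf{104}, 124052 (2021).
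\bibitem{Wang} B. Wang \textit{et al.}, Phys. Rev. D \textbf{108}, 044061 (2023).
\bibitem{Kawai} S. Kawai, M. Sakagami, and J. Soda, Phys. Lett. B \textbf{437}, 284 (1998).
\bibitem{Sberna} L. Sberna and P. Pani, Phys. Rev. D \textbf{96}, 124022 (2017).
\bibitem{KYY} T. Kobayashi, M. Yamaguchi, and J. Yokoyama, Prog. Theor. Phys. \textbf{126}, 511 (2011).
\bibitem{Tsujikawa} S. Tsujikawa, Phys. Lett. B \textbf{838}, 137751 (2023), arXiv:2212.10022.
\bibitem{Anson} T. Anson, E. Babichev, C. Charmousis, and S. Ramazanov, J. Cosmol. Astropart. Phys. 06 (2019) 023.
\bibitem{Shrouded} E. Babichev, W.~T. Emond, and S. Ramazanov, arXiv:2207.03944.
\bibitem{Biswas} A. Biswas, A. Kar, B.-H. Lee, H. Lee, W. Lee, S. Scopel, L. Velasco-Sevilla, and L. Yin, arXiv:2405.15998.
\bibitem{Pani} P. Pani, E. Berti, V. Cardoso, and J. Read, Phys. Rev. D \textbf{84}, 104035 (2011).
\bibitem{Borsanyi} S. Borsanyi \textit{et al.}, Nature \textbf{539}, 69 (2016).
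\bibitem{Saikawa} K. Saikawa and S. Shirai, J. Cosmol. Astropart. Phys. 05 (2018) 035.
\bibitem{DOnofrio} M. D'Onofrio, K. Rummukainen, and A. Tranberg, Phys. Rev. Lett. \textbf{113}, 141602 (2014).
\bibitem{Davidson} S. Davidson and A. Ibarra, Phys. Lett. B \textbf{535}, 25 (2002).
\bibitem{deSalas} P.~F. de Salas \textit{et al.}, Phys. Rev. D \textbf{92}, 123534 (2015).
\bibitem{Serra} F. Serra, J. Serra, E. Trincherini, and L.~G. Trombetta, J. High Energy Phys. 08 (2022) 157.
\end{thebibliography}

\end{document}
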